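\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[Steinberg's theorem for homomorphisms]{Steinberg's tensor product theorem for homomorphisms to reductive groups over arbitrary fields}
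\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a simply connected semisimple group and $G$ a connected reductive group over any field of characteristic $p>0$. We prove that every homomorphism $H\to G$ with geometrically $G$-completely reducible image is, in a unique way, a commuting product of Frobenius twists of restricted homomorphisms. There is no condition on $p$. The restricted homomorphisms are characterized by optimality in the sense of Kempf and, for $H=\SL_2$, by having all weights on $\Lie G$ less than $2p$. This extends theorems of Liebeck--Seitz and McNinch--Testerman, which require good characteristic. When $p$ is good and prime to the order of the fundamental group, we also prove the analogue of Curtis's theorem: every completely reducible homomorphism of $p$-Lie algebras $\Lie H\to\Lie G$ is the differential of a unique restricted homomorphism.
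\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field of characteristic $p>0$ with algebraic closure $k$, $G$ is a connected reductive $K$-group, and $H$ is a simply connected semisimple $K$-group. Their Lie algebras are $\g$ and $\h$. We write $F^i\colon H\to H^{(i)}$ for the $i$-th relative Frobenius. If $H$ is split, one may identify $H^{(i)}$ with $H$.

Following Serre, a subgroup of $G_k$ is \emph{$G$-completely reducible} ($G$-cr) if, whenever it lies in a parabolic subgroup $P$ of $G_k$, it lies in a Levi subgroup $L$ of $P$. The definition for subalgebras of $\g_k$ is the same, with $\Lie P$ and $\Lie L$. We call a homomorphism $G$-cr if its image over $k$ is $G$-cr. This is the ``geometrically $G$-cr'' of \cite{MT}.

\subsection*{Previous results}
Steinberg's tensor product theorem describes the $G$-cr homomorphisms $H\to G$ for $G=\GL(V)$. The best extensions to other $G$ that I know of are the following.
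\begin{itemize}
\item Liebeck and Seitz \cite[Theorem 1]{LS} treat the case where $K=k$, the groups $H$ and $G$ are simple, and $p$ is good for $G$. They factor a $G$-cr homomorphism uniquely into commuting Frobenius twists of homomorphisms whose highest weights on the natural or adjoint module satisfy certain bounds. The proof uses the detailed subgroup structure of the exceptional groups.
\item McNinch and Testerman \cite{MT} treat $H=\SL_2$ over any $K$, for $G$ strongly standard. In particular $p$ is good. Their factors are the optimal homomorphisms of \cite{Mc05}. They prove a converse for large $p$, which Bate, Martin and R\"ohrle \cite{BMR08} extended to good $p$.
\item In bad characteristic, Thomas \cite[\S9]{Th15}, \cite[Ch.~10]{Th20} tested the Liebeck--Seitz statement against his classification of the irreducible subgroups of exceptional groups, and found that it has exceptions.
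\end{itemize}

\subsection*{New results}
With the following intrinsic definition there are no exceptions.

\begin{defn}
A homomorphism $\phi\colon H\to G$ is \emph{restricted} if it is $G$-cr and every parabolic subgroup $P\subset G_k$ with $d\phi(\h_k)\subset\Lie P$ contains $\phi(H_k)$.
\end{defn}

The trivial homomorphism is restricted. For $G=\GL(V)$, the theorems of Curtis and Steinberg \cite[II.3.15, II.3.17]{Ja} show that $\phi$ is restricted exactly when $V_k$ is a direct sum of simple modules with $p$-restricted highest weights.

\begin{mainthm}\label{A}
Let $K$, $p$, $H$ and $G$ be arbitrary.
\begin{enumerate}
\item Let $\phi\colon H\to G$ be a $G$-cr $K$-homomorphism. There is a unique sequence of restricted $K$-homomorphisms $\phi_i\colon H^{(i)}\to G$ $(i\ge0)$, almost all trivial and with pairwise commuting images, such that
\begin{equation}\label{prod}
\phi(h)=\phi_0(h)\,\phi_1(Fh)\,\phi_2(F^2h)\cdots.
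\end{equation}
\item Conversely, given any such sequence, define $\phi$ by \eqref{prod}. Let $G_i$ be the identity component of the reduced centralizer in $G_k$ of the images of $\phi_0,\dots,\phi_{i-1}$. Then $\phi$ is $G$-cr if and only if, for every $i$, the group $G_i$ is reductive and $\phi_i$ is $G_i$-cr. This condition always holds if $p$ is good for $G$ or $p>3$.
\end{enumerate}
\end{mainthm}

The next theorem identifies the factors. Work over $k$. Choose a maximal torus $T\subset H$, a system of positive roots, and root vectors $E_\beta$. Let $\varrho$ be the sum of the positive coroots, so that $\langle\beta,\varrho\rangle=2\hgt\beta$. Fix a Weyl-invariant positive definite rational inner product on the cocharacters of a maximal torus of $G$. It defines a norm on all rational cocharacters of $G$.

Given $\phi$, call a rational cocharacter $\eta$ of $G$ \emph{admissible} if, for each $\beta>0$, all $\eta$-weights occurring in $d\phi(E_\beta)$ are at least $2\hgt\beta$. The cocharacter $\phi\circ\varrho$ is admissible. Call $\phi$ \emph{optimal} if $\phi\circ\varrho$ has least norm among the admissible cocharacters.

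\begin{mainthm}\label{B}
Let $K=k$, with $p$ arbitrary.
\begin{enumerate}
\item A $G$-cr homomorphism $H\to G$ is restricted if and only if it is optimal.
\item The restricted homomorphisms $H\to G$ form finitely many $G$-conjugacy classes.
\item A $G$-cr homomorphism $\SL_2\to G$ is restricted if and only if all its weights on $\g$ are at most $2p-1$.
\end{enumerate}
\end{mainthm}

For nontrivial homomorphisms from $\SL_2$ to a strongly standard group, our notion of optimality is the one in \cite{MT}; see \S\ref{remarks}. So Theorems \ref{A} and \ref{B} remove every hypothesis on $G$ and $p$ from the main theorem of \cite{MT}, and replace $\SL_2$ by any $H$, split or not.

Our last theorem is the analogue of Curtis's theorem, which says that simple restricted $\h$-modules extend to $H$.

\begin{mainthm}\label{C}
Let $K$ be arbitrary. Suppose that $p$ is good for $G$ and does not divide the order of the fundamental group of the derived group of $G$. Then $\phi\mapsto d\phi$ is a bijection from the restricted $K$-homomorphisms $H\to G$ onto the $G$-cr homomorphisms of $p$-Lie algebras $\h\to\g$ over $K$.
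\end{mainthm}

\subsection*{Method}
McNinch and Testerman first construct $\phi_0$ from the theory of nilpotent orbits, and then divide $\phi$ by it. We proceed in the opposite order. The group $H$ acts on the connected centralizer of $d\phi(\h)$, which is reductive. This action is inner, and it supplies the Frobenius-twisted part of $\phi$. Over a perfect field this gives a short proof of Theorem \ref{A} with no case analysis (\S\ref{untwist}).

Over an imperfect field more is needed, because scheme-theoretic centralizers need not be smooth. We control their infinitesimal part in \S\S\ref{inf}--\ref{descent}. The only case analysis in the paper is a short inspection of Dynkin diagrams in Lemma \ref{key}, which is not needed for $H=\SL_2$.

\section{Conventions and quoted results}

We work over $k$ unless $K$ is mentioned. Subgroups and centralizers are closed and reduced unless called scheme-theoretic. A simple group is a semisimple group with irreducible root system.

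For a rational cocharacter $\nu$ of $G$ and a $G$-module $V$, we write $V(\nu;i)$ for the weight spaces and $V(\nu;\ge i)$ for their sums. The parabolic subgroup $P(\nu)$ has Lie algebra $\pp(\nu)=\g(\nu;\ge0)$, unipotent radical $U(\nu)$, and Levi subgroup $C_G(\nu)=P(\nu)\cap P(-\nu)$.

In $H$, let $B\supset T$ be the positive Borel subgroup, let $U^-$ be the unipotent radical of the opposite one, and let $x_\beta$ be the root homomorphisms. We have $E_\beta^{[p]}=0$. Since $H$ is simply connected, the $E_\beta$, for all roots $\beta$, generate the Lie algebra $\h$. A homomorphism from $H$ with zero differential factors uniquely through $F$.

We use the following known results.

\smallskip\noindent\textbf{(R1)} Over any field, each homomorphism $H\to G_{\rm ad}$ lifts uniquely to $G$ \cite[2.24]{BT}. The identity component of the automorphism scheme of $G$ is $G_{\rm ad}$ \cite[Theorem 7.1.9]{Co}. Parabolic and Levi subgroups of $G$ are the scheme-theoretic preimages of those of $G_{\rm ad}$. Hence complete reducibility, of subgroups or subalgebras, and restrictedness can be tested on the projections to the simple factors of $G_{\rm ad}$.

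\smallskip\noindent\textbf{(R2)} Let $X\subset G$ be $G$-cr. Then every normal subgroup of $X$ is $G$-cr, and $C=C_G(X)^\circ$ is reductive \cite[Theorem 3.10, Proposition 3.12]{BMR05}. For a subgroup $Y\subset C$, the group $XY$ is $G$-cr if and only if $Y$ is $C$-cr \cite[Propositions 2.12 and 3.9]{BMR08}. If $p$ is good or $p>3$, a product of commuting connected $G$-cr subgroups is $G$-cr \cite[Theorem 1.3]{BMR08}.

\smallskip\noindent\textbf{(R3)} A subalgebra $\s\subset\g$ spanned by a tuple $x\in\g^n$ is $G$-cr if and only if $G\cdot x$ is closed \cite[Theorem 1]{Mc07}. In that case the orbit is affine, so $C_G(\s)^\circ$ is reductive \cite{Ri}. If $\s\subset\Lie L$ for a Levi subgroup $L$, then $\s$ is $G$-cr if and only if it is $L$-cr \cite[Lemma 2]{Mc07}.

\smallskip\noindent\textbf{(R4)} (Kempf \cite[\S3]{Ke}.) Let $V$ be a $G$-module.
\begin{enumerate}
\item[(a)] Let $Z\subset V$ be closed and $G$-stable, and let $x\notin Z$ be a point whose orbit closure meets $Z$. There is a parabolic subgroup $P(x,Z)$, each of whose Levi subgroups is $C_G(\nu)$ for some $\nu$ with $\lim_{t\to0}\nu(t)x\in Z$. It satisfies $P(gx,Z)=gP(x,Z)g^{-1}$ for $g\in G$, and $P(ax,aZ)=P(x,Z)$ for every $G$-automorphism $a$ of $V$.
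\item[(b)] Fix $c>0$ and $0\ne v\in V$. Suppose $v\in V(\eta;\ge c)$ for some rational cocharacter $\eta$. Among such $\eta$ there are some of least norm, called \emph{optimal for $v$} at level $c$. They all define the same parabolic subgroup $P(v)$. This subgroup contains the stabilizer of $v$ in $G(k)$, and each of its maximal tori contains exactly one optimal $\eta$.
\item[(c)] If $\eta$ is optimal for $v$, then the component $\bar v$ of $v$ in $V(\eta;c)$ is nonzero and $\eta$ is optimal for $\bar v$ \cite[Proposition 1.9]{RR}.
\end{enumerate}

\section{Untwisting over an algebraically closed field}\label{untwist}

For a homomorphism $\phi\colon H\to G$ put
\[
\s_\phi=d\phi(\h),\qquad C_\phi=C_G(\s_\phi)^\circ .
\]
Both are normalized by $\phi(H)$. The first lemma is a variant of McNinch's theorem \cite{Mc07} on the Lie algebra of a $G$-cr subgroup. We need it because $\s_\phi$ can be smaller than $\Lie\phi(H)$.

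\begin{lem}\label{liecr}
If $\phi$ is $G$-cr, then so is $\s_\phi$.
\end{lem}

\begin{proof}
Let $x\in\g^n$ be a basis of $\s_\phi$, and suppose $G\cdot x$ is not closed. Let $Z$ be the unique closed orbit in its closure, and put $P=P(x,Z)$. For $g\in\phi(H)$ we have $gx=ax$ for some $a\in\GL_n(k)$, acting on $\g^n=\g\otimes k^n$ through the second factor. Then $a$ commutes with $G$ and preserves $G\cdot x$, so it preserves $Z$. By (R4)(a), $gPg^{-1}=P$.

Thus $\phi(H)\subset P$, and so $\phi(H)$ lies in a Levi subgroup $C_G(\nu)$ with $\lim_{t\to0}\nu(t)x\in Z$. But then $\nu$ fixes $x$, and $x\notin Z$. This is a contradiction.
\end{proof}

\begin{lem}\label{crit}
A homomorphism $\phi$ is restricted if and only if $\s_\phi$ is $G$-cr and $\phi(H)$ centralizes $C_\phi$. Two restricted homomorphisms with the same differential are equal.
\end{lem}

\begin{proof}
Let $\phi$ be restricted. Then $\s_\phi$ is $G$-cr, so $C_\phi$ is reductive and is generated by the images of its cocharacters $\nu$. For each such $\nu$ we have $\s_\phi\subset\pp(\nu)\cap\pp(-\nu)$. Hence $\phi(H)\subset P(\nu)\cap P(-\nu)=C_G(\nu)$.

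Conversely, assume the two conditions, and let $\s_\phi\subset\Lie P$ with $P$ parabolic. Then $\s_\phi\subset\Lie L$ for some Levi subgroup $L=C_G(\nu)$ of $P$. The image of $\nu$ lies in $C_\phi$, so $\phi(H)\subset L$. This proves both parts of the definition of restricted.

Finally, let $\phi,\phi'$ be restricted with $d\phi=d\phi'$. Then $c(h)=\phi(h)^{-1}\phi'(h)$ centralizes $\s_\phi$. It lies in $C_\phi$ because $H$ is connected. Both $\phi(H)$ and $\phi'(H)$ centralize $C_\phi$, so $c$ is a homomorphism from $H$ to the centre of $C_\phi$. As $H$ is perfect, $c$ is trivial.
\end{proof}

\begin{prop}\label{step}
Suppose that $\s_\phi$ is $G$-cr. There is a unique pair of homomorphisms $\phi_0\colon H\to G$ and $\psi\colon H^{(1)}\to G$ with commuting images such that $\phi_0$ is restricted and $\phi(h)=\phi_0(h)\psi(Fh)$. Moreover:
\begin{enumerate}
\item[(a)] $d\phi_0=d\phi$, and the image of $\psi$ lies in $C_\phi$;
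\item[(b)] an element of $G$ that centralizes $\phi(H)$ centralizes the images of $\phi_0$ and $\psi$;
\item[(c)] if $\phi$ is $G$-cr, then so is $\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $H$ acts through $\phi$ on the connected reductive group $C=C_\phi$. By (R1) there is a homomorphism $\pi\colon H\to C$ such that $\phi(h)$ and $\pi(h)$ act in the same way on $C$. So for $c\in C$,
\[
c\,\phi(h)\,c^{-1}\phi(h)^{-1}=c\,\pi(h)\,c^{-1}\pi(h)^{-1}.
\]
Differentiating at $h=1$ gives $(\Ad c-1)\circ d\pi=(\Ad c-1)\circ d\phi=0$. Hence $d\pi(\h)$ is fixed by $C$, and so lies in the Lie algebra of a maximal torus of $C$. The elements $d\pi(E_\beta)$ are nilpotent, so they vanish. Thus $d\pi=0$, and $\pi=\psi\circ F$ for some $\psi$.

The element $\phi_0(h)=\phi(h)\pi(h)^{-1}$ centralizes $C$. Therefore
\[
\phi_0(hh')=\phi(h)\phi_0(h')\pi(h)^{-1}=\phi_0(h)\phi_0(h').
\]
So $\phi_0$ is a homomorphism with $d\phi_0=d\phi$, and it is restricted by Lemma \ref{crit}. This proves existence and (a). Any pair as in the statement has $d\phi_0=d\phi$, so uniqueness follows from Lemma \ref{crit}. Uniqueness implies (b).

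For (c), let $X=\phi_0(H)\psi(H^{(1)})$. A parabolic subgroup containing $\phi(H)$ contains $\phi_0(H)$, because $\phi_0$ is restricted and $d\phi_0=d\phi$. So it contains $X$. Thus $\phi(H)$ and $X$ lie in the same parabolic subgroups. They also lie in the same Levi subgroups, since these are intersections of two parabolic subgroups. Hence $X$ is $G$-cr, and by (R2) so is its normal subgroup $\psi(H^{(1)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $K=k$]
(1) Put $\psi_0=\phi$. Lemma \ref{liecr} and Proposition \ref{step} give, inductively,
\[
\psi_i=\phi_i\cdot(\psi_{i+1}\circ F)
\]
with $\phi_i$ restricted and $\psi_{i+1}$ a $G$-cr homomorphism. By Proposition \ref{step}(b) and induction, the images of $\phi_0,\dots,\phi_i,\psi_{i+1}$ commute pairwise. The ranks of commuting semisimple subgroups add, so at most $\rk G$ of the $\phi_i$ are nontrivial. For large $n$, the homomorphism $\psi_n$ therefore factors through every power of Frobenius, and so is trivial. This gives \eqref{prod}.

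In any factorization \eqref{prod} we have $d\phi_0=d\phi$. This determines $\phi_0$ by Lemma \ref{crit}, and hence determines $\phi_1\cdot(\phi_2\circ F)\cdots$. Uniqueness follows by induction.

(2) Let $X_i$ be the product of the images of the $\phi_j$ with $j\ge i$. Repeating the argument for Proposition \ref{step}(c) shows that $\phi(H)$ and $X_0$ lie in the same parabolic and Levi subgroups. So $\phi$ is $G$-cr if and only if $X_0$ is. Suppose $G_i$ is reductive. By (R2), $X_i$ is $G_i$-cr if and only if $\phi_i$ is $G_i$-cr (so that $G_{i+1}$ is reductive) and $X_{i+1}$ is $G_{i+1}$-cr. Induction gives the criterion. If $p$ is good or $p>3$, then $X_0$ is $G$-cr by the last statement of (R2).
\end{proof}

Part (2) and the uniqueness in part (1) are geometric statements. To finish the proof of Theorem \ref{A}, it remains to show that the $\phi_i$ are defined over $K$. For perfect $K$ this follows from uniqueness by Galois descent. The general case is treated in \S\ref{descent}.

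\section{Restricted homomorphisms are optimal}

We follow \cite[\S3]{MT} in comparing $\phi\circ\varrho$ with an optimal cocharacter and studying the parabolic subgroup defined by their difference. The argument there uses the smoothness of the centralizer of a nilpotent element. We replace this by a degeneration of the group $\phi(U^-)$.

\begin{proof}[Proof of Theorem \ref{B}(1)]
Let $\phi$ be $G$-cr. Put $\lambda=\phi\circ\varrho$ and $e_\beta=d\phi(E_\beta)$. If $d\phi=0$, then each of the two conditions says that $\phi$ is trivial. So assume $d\phi\neq0$. Let $n$ be a common multiple of the heights of the positive roots, and put
\[
v=\bigl(e_\beta^{\otimes n/\hgt\beta}\bigr)_{\beta>0}\in V=\bigoplus_{\beta>0}\g^{\otimes n/\hgt\beta}.
\]
Then $v\ne0$, and $\eta$ is admissible if and only if $v\in V(\eta;\ge2n)$. So $\phi$ is optimal if and only if $\lambda$ is optimal for $v$ at level $2n$.

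Suppose $\phi$ is optimal. The group $C_\phi$ fixes $v$, so $C_\phi\subset P(\lambda)$. It is normalized by $\phi(H)$, and the longest element of the Weyl group of $H$ sends $\varrho$ to $-\varrho$. Hence $C_\phi\subset P(\lambda)\cap P(-\lambda)=C_G(\lambda)$. So the kernel of the action of $H$ on $C_\phi$ is a normal subgroup containing the image of $\varrho$, and is therefore all of $H$. By Lemmas \ref{liecr} and \ref{crit}, $\phi$ is restricted.

Conversely, suppose $\phi$ is restricted. The torus $\phi(T)$ rescales each $e_\beta$. So it preserves the set of admissible cocharacters, and lies in $P(v)$. Choose a maximal torus $T_G$ of $P(v)$ containing $\phi(T)$. Let $\eta$ be its optimal rational cocharacter, and put $\nu=\eta-\lambda$. Admissibility gives $e_\beta\in\pp(\nu)$ for $\beta>0$. Hence
\begin{equation}\label{borel}
d\phi(\Lie B)\subset\pp(\nu).
\end{equation}

We claim that $\phi(U^-)\subset P(\nu)$. Write $U(-\lambda)$, which contains $\phi(U^-)$, as a product of root groups for $T_G$ in a fixed order. Let $\Gamma$ be the set of roots whose coordinate is not identically zero on $\phi(U^-)$. We have $\langle\gamma,\lambda\rangle<0$ for $\gamma\in\Gamma$. If the claim fails, then
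\[
s=\max_{\gamma\in\Gamma}\frac{\langle\gamma,\nu\rangle}{\langle\gamma,\lambda\rangle}>0 .
\]
Put $\zeta=\nu-s\lambda$. Then $\langle\gamma,\zeta\rangle\ge0$ for all $\gamma\in\Gamma$, with equality for at least one $\gamma$. So $\phi(U^-)\subset P(\zeta)$, and there is $y\in U^-$ such that the projection $\bar y$ of $\phi(y)$ to $C_G(\zeta)$ is not $1$. The roots $\gamma$ occurring in $\bar y$ satisfy $\langle\gamma,\eta\rangle=(1+s)\langle\gamma,\lambda\rangle<0$. Therefore
\begin{equation}\label{notin}
\bar y\notin P(\eta).
\end{equation}

Fix $\beta>0$ and put $c=-2s\hgt\beta<0$. Then $e_\beta\in\g(\zeta;\ge c)$. Its component $\bar e_\beta$ of $\zeta$-weight $c$ is also its component of $\eta$-weight $2\hgt\beta$. Write
\[
\Ad(y)E_\beta=E_\beta+\sum_{i<2\hgt\beta}Y_i,\qquad Y_i\in\h(\varrho;i).
\]
If $i\ge0$, then by \eqref{borel} all $\zeta$-weights in $d\phi(Y_i)$ are at least $-si$, which exceeds $c$. If $i<0$, then $d\phi(Y_i)\in d\phi(\Lie U^-)\subset\pp(\zeta)$, so again all its $\zeta$-weights exceed $c$. Applying $d\phi$ and taking components of $\zeta$-weight $c$, we get $\Ad(\bar y)\bar e_\beta=\bar e_\beta$.

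Thus $\bar y$ fixes the component $\bar v$ of $v$ in $V(\eta;2n)$. By (R4)(b) and (c), $\bar y\in P(\bar v)=P(\eta)$. This contradicts \eqref{notin} and proves the claim.

The claim and \eqref{borel} give $\s_\phi\subset\pp(\nu)$. Since $\phi$ is restricted, $\phi(H)\subset P(\nu)$. The linear form $(\nu,\cdot)$ vanishes on the coroots of $C_G(\nu)$, so a positive multiple of it extends to a character of $P(\nu)$. That character is trivial on $\phi(H)$, whence $(\nu,\lambda)=0$. So $\|\eta\|^2=\|\lambda\|^2+\|\nu\|^2$. As $\lambda$ is admissible and $\eta$ has least norm, $\nu=0$. Thus $\phi$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Fix a maximal torus $T_G$ and an embedding $G\subset\GL(V)$. It suffices to consider restricted $\phi$ with $\phi(T)\subset T_G$. By part (1), $\lambda=\phi\circ\varrho$ is the unique point of least norm in a polyhedron defined by inequalities $\langle\gamma,\eta\rangle\ge2\hgt\beta$, for certain roots $\gamma$ of $G$ and $\beta$ of $H$. There are finitely many such polyhedra. So the weights of $\lambda$ on $V$ are bounded in absolute value by an integer $d$ independent of $\phi$.

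It follows that there are finitely many possibilities for the composition factors of the $H$-module $V$. It also follows that each matrix $\phi(x_\beta(t))$ is a polynomial in $t$ of degree at most $d$.

Fix distinct $t_0,\dots,t_d\in k$, and consider the tuple $(\phi(x_\beta(t_j)))_{\beta,j}\in G^r$. By interpolation, it determines $\phi$ and generates the associative algebra spanned by $\phi(H)$. A tuple in a $G$-cr subgroup with the latter property has a closed $G$-orbit \cite[Theorem 5.8]{BMRT13}. Its image in $\GL(V)^r\git\GL(V)$ depends only on the composition factors of $V$. Finally, the morphism $G^r\git G\to\GL(V)^r\git\GL(V)$ is finite \cite[Theorem 1.1]{Ma}. So only finitely many orbits occur.
\end{proof}

\section{Infinitesimal centralizers}\label{inf}

An element of a Lie algebra centralizer need not be tangent to the reduced group centralizer. It is, however, tangent to a curve that centralizes modulo $t^p$, in the following situation.

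\begin{lem}\label{curve}
Let a torus $R$ act on $G$ by conjugation through a homomorphism $R\to G$. Let $0\ne z\in\g$ have weight $w\ne0$, and assume $z^{[p]}=0$. There is a morphism $u\colon\mathbb A^1\to G$ with
\[
u(0)=1,\qquad u'(0)=z,\qquad r\cdot u(t)=u(w(r)t)\quad(r\in R),
\]
such that, for every $x\in\g$ of weight $\xi$ with $[z,x]=0$,
\[
\Ad(u(t))x=x+\sum_{m\ge p}t^mx_m,\qquad\text{with $x_m$ of weight $\xi+mw$.}
\]
\end{lem}

\begin{proof}
Choose a cocharacter $\nu$ of $R$ with $\langle w,\nu\rangle>0$, and put $U=U(\nu)$. Homomorphisms from a group scheme of height one correspond to homomorphisms of $p$-Lie algebras \cite[II, \S7]{DG}. So there is a unique homomorphism
\[
a\colon\alpha_p=\operatorname{Spec}k[t]/(t^p)\to U
\]
with tangent vector $z$. By uniqueness it is $R$-equivariant, where $R$ acts on $\alpha_p$ through $w$. By the same correspondence, it factors through the scheme-theoretic centralizer of any $x$ with $[z,x]=0$.

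Root group coordinates identify $U$ with $\Lie U$ as a variety with $R$-action. In these coordinates $a=\sum_{i=1}^{p-1}t^iz_i$, with $z_i$ of weight $iw$. The same polynomial defines an equivariant morphism $u\colon\mathbb A^1\to U$. Then $\Ad(u(t))x\equiv x\pmod{t^p}$, and equivariance gives the weights of the $x_m$.
\end{proof}

\begin{lem}\label{rankone}
Let $\lambda$ be a cocharacter of $G$, and write $\g(i)=\g(\lambda;i)$. Let $e\in\g(2)$ satisfy $e^{[p]}=0$ and $C_G(e)\subset P(\lambda)$. Put $\z=\cc_\g(e)$ and $\z(i)=\z\cap\g(i)$.
\begin{enumerate}
\item[(a)] We have $\z(-j)=0$ for $j>2$. Any torus $S\subset G$ centralizing $e$ and $\lambda$ acts trivially on $\z(-2)$.
\item[(b)] We have $\g(i)=0$ for $|i|\ge2p$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $D=\ad e$. We compute $p$-th powers in a faithful representation of $G$. The part of $(e+y)^p$ that is linear in $y$ is $\sum_i e^iye^{p-1-i}=D^{p-1}y$. By hypothesis, no nontrivial element of $U(-\lambda)$ fixes $e$.

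(a) Suppose $0\ne z\in\z$ has weight $(-j,\chi)$ for $\mathbb G_m\times S$, where $\mathbb G_m$ acts through $\lambda$ and $j\ge2$. We show that $\z$ also has a weight
\begin{equation}\label{grow}
(-j',m\chi)\qquad\text{with}\quad m\ge p,\quad j'-2\ge p(j-2).
\end{equation}
Unless $j=2$ and $\chi=0$, iterating this produces infinitely many weights, which is impossible.

If $z^{[p]}\ne0$, then it lies in $\z$ and its weight $(-pj,p\chi)$ satisfies \eqref{grow}. Otherwise take $u$ from Lemma \ref{curve}. It is nonconstant, and by equivariance it takes values in $U(-\lambda)$. So it does not fix $e$, and
\[
\Ad(u(t))e=e+t^my+(\text{higher terms})
\]
with $m\ge p$ and $y\neq0$ of weight $(2-mj,m\chi)$. The $p$-th power of the left side is zero. The coefficient of $t^m$ in that power gives $D^{p-1}y=0$. Hence $D^iy$ is a nonzero element of $\z$ for some $0\le i\le p-2$. Its weight is $(-j',m\chi)$, with $j'=mj-2-2i\ge pj-2p+2$. This is \eqref{grow}.

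(b) By (a), $D$ is injective on $\g(i)$ for $i\le-3$. Since $D^p=0$, it follows that $\g(i)=0$ for $i<-2p$. It also follows that $D^{p-1}$ is injective on $\g(-2p)$, and that $D^{p-2}$ embeds
\[
Q=\{y\in\g(2-2p):D^{p-1}y=0\}
\]
into $\z(-2)$. By the symmetry of the weights, it remains to show that $\g(-2p)=0$.

Choose a maximal torus containing the image of $\lambda$. Let $U$ be the product of the root groups of negative even $\lambda$-weight, and consider its closed subgroup
\[
Z=\{u\in U:\Ad(u)e-e\in\g(2-2p)\oplus\g(-2p)\}.
\]
For $u\in Z$ write $\Ad(u)e=e+y+y'$, with $y\in\g(2-2p)$ and $y'\in\g(-2p)$. The components of weight $0$ and $-2$ in the equation $(e+y+y')^p=0$ are $D^{p-1}y=0$ and $D^{p-1}y'=0$. So $y\in Q$ and $y'=0$. Thus $u\mapsto y$ is an injective morphism $Z\to Q$, and
\[
\dim Z\le\dim\z(-2).
\]

Now let $q\colon U\to\g(-2)$ be the quotient homomorphism by the root groups of weight at most $-4$. Let $0\ne z\in\z(-2)$. Then $z^{[p]}\in\z(-2p)=0$, so Lemma \ref{curve} applies with $R=\mathbb G_m$. By equivariance the resulting curve $u$ lies in $U$ and satisfies $q(u(t))=tz$. The expansion of $\Ad(u(t))e$ shows that it lies in $Z$. Hence $q(Z)\supset\z(-2)$. Also $Z\cap\ker q$ contains all root groups of weight $-2p$. Therefore
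\[
\dim Z\ge\dim\z(-2)+\dim\g(-2p).
\]
The two inequalities give $\g(-2p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $\alpha$ be the positive root of $\SL_2$. Put $\lambda=\phi\circ\alpha^\vee$ and $e=d\phi(E_\alpha)$. If $\phi$ is restricted and nontrivial, then $e\ne0$ and $\lambda$ is optimal for $e$, by part (1). So $C_G(e)\subset P(\lambda)$, and Lemma \ref{rankone}(b) gives the bound.

If $\phi$ is $G$-cr but not restricted, then $\psi$ in Proposition \ref{step} is nontrivial. The curve $c(t)=\psi(Fx_\alpha(t))$ in $U(\lambda)$ is nonconstant, is a function of $t^p$, and satisfies $\lambda(s)c(t)\lambda(s)^{-1}=c(s^2t)$. So one of its root coordinates is a nonzero monomial of degree $m\ge p$. The corresponding root has $\lambda$-weight $2m\ge2p$.
\end{proof}

\section{Descent to an arbitrary field}\label{descent}

The following lemma, still over $k$, takes the place of the smoothness of centralizers.

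\begin{lem}\label{key}
Let $H$ and $G$ be simple, and let $\phi\colon H\to G$ be restricted. Let $S$ be a maximal torus of $C_\phi$, and assume $\dim S\ge\rk H$. Then $T\times S$ has no weight $(\mu,\chi)$ on $\cc_\g(\s_\phi)$ with both $\mu\ne0$ and $\chi\ne0$.
\end{lem}

\begin{proof}
Suppose $0\ne z\in\cc_\g(\s_\phi)$ has such a weight. Then $\phi$ is nontrivial and $z$ is nilpotent. Replacing $z$ by its last nonzero iterated $p$-th power, we may assume $z^{[p]}=0$.

Let $\g_n$ be the $S$-weight space of weight $n\chi$. It is an $H$-module, because $\phi(H)$ centralizes $S$. The submodule $J=\g_1\cap\cc_\g(\s_\phi)$ contains $z$ and is killed by $\h$. So the weights of $J$ lie in $pX^*(T)$.

If $H=\SL_2$, then $J$ has a weight $-j$ with $j\ge p\ge2$. By Theorem \ref{B}(1), Lemma \ref{rankone}(a) applies, and it gives a contradiction. From now on let $\rk H\ge2$.

\smallskip\noindent\emph{Step 1: a weight in degree at least $p$.}
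Apply Lemma \ref{curve} with $R=T\times S$. If the curve $u$ fixed every $d\phi(E_\beta)$, it would lie in $C_\phi$ and so be centralized by $\phi(T)$. This is impossible because $\mu\ne0$. Hence
\begin{equation}\label{obs}
\beta+m\mu\text{ is a weight of $T$ on $\g_m$, for some root $\beta$ of $H$ and some $m\ge p$.}
\end{equation}

\smallskip\noindent\emph{Step 2: reduction to a maximal Levi subgroup.}
Put $L=C_G(S)$, which contains $\phi(H)$. Suppose $L'$ is a Levi subgroup of $L$ with $\s_\phi\subset\Lie L'$. The connected centre of $L'$ is a torus of $C_\phi$ containing $S$, so it equals $S$ and $L'=L$. In particular $S$ is the connected centre of $L$. Since $\s_\phi$ is $L$-cr by (R3), we also conclude:
\begin{equation}\label{irr}
\text{$\s_\phi$ lies in the Lie algebra of no proper parabolic subgroup of $L$.}
\end{equation}

Choose a maximal torus of $G$ containing $S\phi(T)$. Let $\Psi$ be the closed subsystem of roots whose restriction to $S$ has the form $n\chi$ with $n\in\mathbb Z$. Call $n$ the degree of the root. Then $\Psi$ is the root system of a connected reductive subgroup that contains $L$ and has Lie algebra $\bigoplus_n\g_n$. The roots of degree zero are those of $L$, and they span a hyperplane in the span of $\Psi$.

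Choose a base of $\Psi$ whose elements have nonnegative degree. Exactly one simple root $\delta$ has nonzero degree, and its degree is $1$ because $\g_1\ne0$. Let $\Sigma$ be the irreducible component of $\Psi$ containing $\delta$. Let $N$ be the coefficient of $\delta$ in the highest root of $\Sigma$. Then
\begin{equation}\label{bounds}
N\ge m\ge p,\qquad \rk\Sigma\le\rk G-\dim S+1\le\rk G-\rk H+1<\rk G .
\end{equation}

Delete $\delta$ from the Dynkin diagram of $\Sigma$. Each remaining component corresponds to a simple factor of $L$. By (R1) and \eqref{irr}, a component of type $A_{r-1}$ gives an $r$-dimensional $H$-module that is simple over $\h$. Since $\rk H\ge2$, no component has type $A_1$.

\smallskip\noindent\emph{Step 3: $\Sigma$ of exceptional type.}
By \eqref{bounds}, $\Sigma$ lies in an irreducible root system of larger rank, so it has type $E_6$ or $E_7$. The nodes with $N\ge2$ whose deletion leaves no component $A_1$ are these:
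\[
\begin{array}{c|cccc}
\Sigma&E_6&E_7&E_7&E_7\\
\text{remaining diagram}&A_5&D_6&A_6&A_2A_4\\
N&2&2&2&3
\end{array}
\]
In the first two cases $p=m=2$ and $\g_2$ is one-dimensional, so $H$ acts trivially on it. Then \eqref{obs} gives $\beta=-2\mu\in4X^*(T)$. This contradicts $\langle\beta,\beta^\vee\rangle=2$.

In the last two cases $G$ has type $E_8$, so $\rk H=2$ by \eqref{bounds}. We use the dimensions of the restricted simple modules in rank two \cite{Lu}. In the case $A_6$ we have $p=2$. The dimensions are $1,3,8$ for $A_2$; $1,4,16$ for $B_2$; and $1,6,14,64$ for $G_2$. None is $7$. In the case $A_2A_4$ we have $p\le3$, and the three-dimensional module forces $H=\SL_3$. The dimensions are $1,3,8$ for $p=2$ and $1,3,6,7,15,27$ for $p=3$. None is $5$.

\smallskip\noindent\emph{Step 4: $\Sigma$ of classical type.}
Now $N=p=2$, and $\Sigma$ has type $B$, $C$ or $D$. By (R1), the homomorphism from $H$ to the adjoint group of type $\Sigma$ lifts to the corresponding group $\Sp(V)$ or $\SO(V)$. The lift lands in the Levi subgroup defined by $\delta$. This is $\GL(A)\times\Sp(W)$ or $\GL(A)\times\SO(W)$, where $V=A\oplus W\oplus A^*$, and $\dim W\ge4$ in type $D$. Central isogenies induce isomorphisms on root spaces, so
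\[
\g_1\cong A\otimes W
\]
as $H$-modules. Let $b$ be the bilinear form on $W$, and in the orthogonal case let $q$ be the quadratic form. Call a subspace of $W$ totally singular if $b$, and $q$ when present, vanish on it. By \eqref{irr}, $A$ is a simple $\h$-module, and $W$ has no nonzero totally singular $\h$-submodule.

The $H$-module $J$ has a nonzero weight, so it contains a $B$-eigenvector $f$ of some nonzero weight $\mu'\in2X^*(T)$. View $f$ as a nonzero $\h$-linear map $A^*\to W$. The pullback $f^*b$ is an $\h$-invariant element of $A\otimes A$ of weight $2\mu'$. By Schur's lemma the $\h$-invariants in $A\otimes A$ have dimension at most one, so $H$ acts trivially on them. Thus $f^*b=0$.

In the orthogonal case, the quadratic form $f^*q$ on $A^*$ therefore has zero polarization. So it equals $\ell^2$ for some $\ell\in A$. If $\ell\ne0$, then $\ell$ is a $B$-eigenvector of weight $\mu'$. The simple module $A$ then has highest weight $\mu'\in2X^*(T)$, so it is a Frobenius twist and $\h$ acts on it by zero. Being simple over $\h$, it is one-dimensional. This forces $\mu'=0$, which is false. Hence $f^*q=0$.

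So $f(A^*)$ is a nonzero totally singular $\h$-submodule of $W$. This contradiction completes the proof.
\end{proof}

\begin{prop}\label{rational}
Let $K$ be arbitrary, and let $\phi\colon H\to G$ be a $G$-cr $K$-homomorphism. Then the homomorphisms $\phi_0$ and $\psi$ of Proposition \ref{step} are defined over $K$.
\end{prop}

\begin{proof}
It suffices to treat $\phi_0$, since then $\psi\circ F$, and hence $\psi$, is defined over $K$. By uniqueness and Galois descent we may assume that $K$ is separably closed. Then $H$ and $G$ are split, and we take $T$ to be defined over $K$.

By (R1) and uniqueness, the formation of $\phi_0$ commutes with projection to the simple factors of $G_{\rm ad}$. Also by (R1), $\phi_0$ is defined over $K$ if these projections are. So we may assume that $G$ is simple.

We may also assume that $H$ is simple. Indeed, let $\phi^j$ be the restrictions of $\phi$ to the simple factors of $H$. They are $G$-cr by (R2). Applying Proposition \ref{step}(b) twice shows that the $(\phi^j)_0$ have commuting images. Their product has differential $d\phi$. It centralizes $C_\phi$, because $C_\phi\subset C_{\phi^j}$ for all $j$. By Lemma \ref{crit} it equals $\phi_0$.

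Let $M=C_G(\phi(T))$. This is a connected reductive $K$-group. Put $\m=\Lie M_k$ and $\tau=\phi_0|_{T_k}\colon T_k\to M_k$. We claim that
\begin{equation}\label{trivial}
\text{$\tau(T_k)$ acts trivially on $\cc_\m(\s_\phi)$.}
\end{equation}
This is clear if $\psi$ is trivial. Otherwise $\psi(F(T_k))$ is a torus of dimension $\rk H$ in $C_\phi=C_{\phi_0}$. Choose a maximal torus $S$ of $C_\phi$ containing it. The torus $T_k\times S$, with $T_k$ acting through $\tau$, preserves $\cc_\m(\s_\phi)$. Since $\phi(T)$ acts trivially on $\m$, each weight $(\mu,\chi)$ satisfies $\mu+\chi\circ\psi\circ F=0$. So $\mu\ne0$ would force $\chi\ne0$, contrary to Lemma \ref{key} for $\phi_0$. This proves \eqref{trivial}.

We next show that $\tau$ is defined over $K$. As $M$ is split, $\tau=m_0\tau_1m_0^{-1}$ for some $K$-homomorphism $\tau_1\colon T\to M$ and some $m_0\in M(k)$. Let $M_1$ be the centralizer of $\tau_1$ in $M$, which is a smooth $K$-subgroup. Write $\h_\xi$ and $\g(\tau_1;\xi)$ for the weight spaces of $\xi\in X^*(T)$. The conditions
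\[
\Ad(m^{-1})\,d\phi(\h_\xi)\subset\g(\tau_1;\xi)\quad\text{for all }\xi
\]
define a closed $K$-subscheme of $M$ that is stable under right multiplication by $M_1$. It descends to a closed $K$-subscheme $Y\subset M/M_1$. Since $d\phi=d\phi_0$, the point $y=m_0M_1$ lies in $Y(k)$.

The tangent space of $(M/M_1)_k$ at $y$ is $\bigoplus_{\mu\ne0}\m(\tau;\mu)$. A vector $x=\sum_{\mu\neq0}x_\mu$ is tangent to $Y_k$ exactly when $[x,d\phi(\h_\xi)]\subset\g_k(\tau;\xi)$ for all $\xi$. Comparing weights, this says that each $x_\mu$ centralizes $\s_\phi$. By \eqref{trivial}, $x=0$. So $Y$ is unramified over $K$ at $y$. As $K$ is separably closed, $y$ is a $K$-point. The fibre of $M\to M/M_1$ over $y$ is smooth and nonempty, so it has a $K$-point. Thus $\tau$ is defined over $K$.

Finally, the images of $\phi_0$ and $\psi$ commute. So for $h\in H(K)$ and $t\in T(K)$,
\[
\phi_0(hth^{-1})=\phi(h)\tau(t)\phi(h)^{-1}\in G(K).
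\]
The points $hth^{-1}$ are Zariski dense in $H_k$. A morphism $H_k\to G_k$ that takes a dense set of $K$-points to $K$-points is defined over $K$.
\end{proof}

Applying Proposition \ref{rational} in turn to the homomorphisms $\psi_0,\psi_1,\dots$ of \S\ref{untwist} completes the proof of Theorem \ref{A}.

\section{The analogue of Curtis's theorem}

Let $(*)$ be the condition that $G$ is a direct product of general linear groups and of simple groups for which $p$ is very good. Under $(*)$, the scheme-theoretic centralizer in $G$ of any subalgebra of $\g$ is smooth. For simple groups this is \cite[Theorem 1.2]{BMRT10}. For $\GL_n$ the centralizer is the unit group of an algebra. The property passes to direct products. It also passes to Levi subgroups, because the centralizer of a torus in a smooth group is smooth.

Choose a basis of $\h$, and regard the set $\mathcal X$ of homomorphisms of $p$-Lie algebras $\h\to\g$ as a closed subset of $\g^n$. The next lemma is a Lie algebra counterpart of the finiteness theorem of \cite{Ma}. The claim on nilpotent subalgebras in its proof is known; see \cite{LMT} and \cite[\S2]{BBMRV}.

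\begin{lem}\label{finite}
Assume $K=k$ and $(*)$. Then the image of $\mathcal X$ in $\g^n\git G$ is finite.
\end{lem}

\begin{proof}
Fix an embedding $G\subset\GL(V)$. Call a tuple \emph{null} if its entries are strictly upper triangular in some basis of $V$. By the Hilbert--Mumford criterion, the null tuples are the common zeros of the homogeneous $\GL(V)$-invariants of positive degree on $\mathfrak{gl}(V)^n$.

We claim that if $L$ is a Levi subgroup of $G$ and $x\in(\Lie L)^n$ is null, then $0\in\overline{L\cdot x}$. We use induction on $\dim L$. If $x\ne0$, the Lie algebra generated by its entries has a nonzero central element $z$, and $z$ is nilpotent. So $z$ lies in the Lie algebra of the unipotent radical of a Borel subgroup of $L$ \cite[14.26]{Bo}. By (R4)(b), $C_L(z)$ lies in a proper parabolic subgroup $P_L(\nu)$ of $L$. By smoothness, $\cc_{\Lie L}(z)\subset\Lie P_L(\nu)$. Hence $x'=\lim_{t\to0}\nu(t)x$ exists. It is a null tuple in $\Lie C_L(\nu)$, and the claim follows by induction.

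Take $L=G$. The claim shows that the $\GL(V)$-invariants of positive degree cut out only the vertex of the cone $\g^n\git G$. By the graded Nakayama lemma, the morphism
\[
\g^n\git G\to\mathfrak{gl}(V)^n\git\GL(V)
\]
is finite. The image of $\theta\in\mathcal X$ in the target depends only on the composition factors of $V$ as a module for the restricted enveloping algebra of $\h$. That algebra is finite-dimensional, so there are finitely many possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The map is well defined and injective by Lemmas \ref{liecr} and \ref{crit}. Let $\theta\colon\h\to\g$ be a $G$-cr homomorphism of $p$-Lie algebras. We must find a restricted $\phi$ with $d\phi=\theta$. By injectivity and Galois descent, we may assume that $K$ is separably closed.

The elements $\theta(E_\beta)$ are nilpotent, so $\theta$ takes values in the Lie algebra of the derived group of $G$. By hypothesis, the simply connected cover $\widetilde G$ of that group has the same Lie algebra. Enlarge each factor $\SL_r$ of $\widetilde G$ to $\GL_r$. The resulting group satisfies $(*)$, has derived group $\widetilde G$, and has adjoint group $G_{\rm ad}$. By (R1) we may therefore assume that $G$ satisfies $(*)$.

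Let $D$ be the scheme-theoretic centralizer of $\theta(\h)$. It is smooth, and $C=D^\circ$ is reductive by (R3). Consider the $K$-group scheme
\[
\mathcal N=\{(h,g)\in H\times G:\ \Ad(g)\circ\theta=\theta\circ\Ad(h)\}.
\]
The morphism $H_k\to\g_k^n\git G_k$ given by $h\mapsto\theta\circ\Ad(h)$ has finite image by Lemma \ref{finite}, so it is constant. All the maps $\theta\circ\Ad(h)$ have the same image as $\theta$, so their orbits are closed by (R3). Hence they are all conjugate to $\theta$. Thus the projection $\mathcal N\to H$ is surjective. Its kernel is $D$. It follows that $\mathcal N$ is smooth and that $\mathcal N^\circ$ is reductive.

Let $H'$ be the product of those simple factors of $\mathcal N^\circ$ that are not contained in $D$. Then $H'$ centralizes the normal subgroup $C$, and $H'\to H$ is an isogeny. The kernel of its differential lies in $\Lie C$, on which $H'$ acts trivially. So this kernel contains no root vector of $H'$, and the isogeny is central \cite[22.4]{Bo}. As $H$ is simply connected, it is an isomorphism.

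Thus $H'$ is the graph of a $K$-homomorphism $\phi\colon H\to G$. The image of $\phi$ centralizes $C$, and
\[
\Ad(\phi(h))\circ\theta=\theta\circ\Ad(h).
\]
Differentiating gives $[d\phi(x),\theta(y)]=[\theta(x),\theta(y)]$ for $x,y\in\h$. So the linear map $d\phi-\theta$ takes values in $\cc_\g(\theta(\h))=\Lie C$. This map is $T$-equivariant, and $T$ acts trivially on $\Lie C$. Hence it kills every $E_\beta$. These generate $\h$, so $d\phi=\theta$. By Lemma \ref{crit}, $\phi$ is restricted.
\end{proof}

\section{Comparisons and examples}\label{remarks}

\subsection*{The McNinch--Testerman factors}
Let $G$ be strongly standard and $H=\SL_2$. Put $\lambda=\phi\circ\alpha^\vee$, and suppose $e=d\phi(E_\alpha)\neq0$. In \cite{Mc05,MT}, $\phi$ is called optimal when $\lambda$ is associated with $e$. Associated cocharacters are optimal in Kempf's sense \cite{Pr,Mc04}.

Conversely, suppose $\lambda$ is optimal in Kempf's sense. Choose a maximal torus of the stabilizer of the line $ke$ that contains the image of $\lambda$. It contains a cocharacter associated with $e$ \cite[\S2.5]{MT}, and this equals $\lambda$ by (R4)(b). So the two notions agree. Such homomorphisms are $G$-cr \cite{Mc05}. Hence Theorem \ref{A}(1), with the trivial factors omitted, specializes to the main theorem of \cite{MT}.

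\subsection*{The Liebeck--Seitz bounds}
For $\rk H\ge2$, the theorem of \cite{LS} also gives bounds on the highest weights of the factors in good characteristic. We do not reprove those bounds. For $\SL_2$, the bound on the adjoint module in \cite{Se,LS} is $2p-2$. The bound $2p-1$ in Theorem \ref{B}(3) cannot be lowered to this in general. For $p=2$, a short root $\SL_2$ in the group of type $G_2$ is $G$-cr, being the derived group of a Levi subgroup. Its largest weight on $\g$ is $3$. So it is restricted and attains the bound.

\subsection*{The condition in Theorem \ref{A}(2) is needed}
The following is modelled on an example of Liebeck \cite[Example 5.3]{BMR08}. Let $p=2$, let $W$ be the natural symplectic module for $\SL_2$, and let $Y=k^2$ with the dot product. Put $V=W\otimes W\otimes Y$ and $G=\Sp(V)$. Let $\phi_0$ and $\phi_1$ be the actions of $\SL_2$ on the first and second tensor factors.

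The space $W\otimes Y$ is symplectic, so it is a sum of two Lagrangian subspaces. Hence each $\phi_i$ maps to a Levi subgroup $\GL_4$, with semisimple natural module $W\oplus W$. So each $\phi_i$ is $G$-cr, and it is restricted by Theorem \ref{B}(3).

For $\phi=\phi_0\cdot(\phi_1\circ F)$, the proper nonzero submodules of $V$ are the spaces $W\otimes W\otimes y$ with $0\neq y\in Y$. Exactly one of them is totally isotropic, namely the one with $y=(1,1)$. It has no totally isotropic invariant complement, so $\phi$ is not $G$-cr.

\subsection*{Theorem \ref{C} needs a hypothesis on $p$}
Let $p=2$, $H=\SL_2$ and $G=\PGL_2$. Write $\bar E_{\pm\alpha}$ for the images of the standard root vectors in $\g$. For $c\in k\setminus\{0,1\}$, the assignments
\[
E_\alpha\mapsto\bar E_\alpha,\qquad E_{-\alpha}\mapsto c\bar E_{-\alpha},\qquad I=[E_\alpha,E_{-\alpha}]\mapsto0
\]
define a homomorphism $\theta$ of $p$-Lie algebras. Its image lies in no Borel subalgebra, so it is $G$-cr. If $\theta$ were a differential, then by (R1) it would lift to a $p$-Lie algebra endomorphism of $\mathfrak{sl}_2$. Any such lift sends $I$ to $cI$, and $I^{[2]}=I$ then forces $c^2=c$. So $\theta$ is not a differential.

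\end{document}
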